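\documentclass[11pt,a4paper]{article}
\usepackage{latexsym,amssymb,amsmath}
\usepackage[margin=2.8cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{definition}{Definition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{{\mathbb R}}
\newcommand{\cN}{{\mathcal N}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\ul}{{\rm ul}}
\newcommand{\Cp}{{\rm Cap}}

\begin{document}
\title{Exact thresholds for the existence of solutions\\ to the fractional semilinear heat equation\\ with a singular inhomogeneous term}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the solvability of the fractional semilinear heat equation with zero initial data and an inhomogeneous term $\mu$.
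For every nonnegative Radon measure $\mu$, we determine the threshold of the multiples of $\mu$ that admit a nonnegative local-in-time solution.
It is given by a variational formula without time variable.
We then find in closed form the best constants in the smallness conditions of Ishige, Kawakami, and Takada
in uniformly local Zygmund spaces and weak Lebesgue spaces,
and we prove that a solution still exists when the norm of $\mu$ equals the best constant.
We also obtain a criterion for inhomogeneous terms which are distributions.
\end{abstract}

\section{Introduction}
We are concerned with the problem
\begin{equation}
\tag{P}\label{P}
\left\{
\begin{array}{ll}
\partial_t u+(-\Delta)^{\frac{\theta}{2}}u=|u|^{p-1}u+\mu, & x\in\R^N,\ t>0,\vspace{3pt}\\
u(x,0)=0, & x\in\R^N,
\end{array}
\right.
\end{equation}
where $N\ge1$, $\theta\in(0,2]$, and $p>1$.
The term $\mu$ is a signed Radon measure or a locally integrable function, except in Theorem~\ref{T5}, where it is a distribution.
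Our aim is to locate the exact size of $\mu$ at which solvability is lost.
We write $A:=(-\Delta)^{\theta/2}$ and $F_p(s):=|s|^{p-1}s$, and we use the notion of solution of \cite{HIT,IKT}.

\begin{definition}\label{D1}
Let $T\in(0,\infty]$. A function $u\in L^p_{\rm loc}(\R^N\times[0,T))$ is a solution to problem~\eqref{P} in $\R^N\times[0,T)$ if
$$
\int_0^T\!\!\int_{\R^N}u(-\partial_t\varphi+A\varphi)\,dx\,dt
=\int_0^T\!\!\int_{\R^N}F_p(u)\varphi\,dx\,dt+\int_0^T\langle\mu,\varphi(t)\rangle\,dt
$$
for all $\varphi\in C_0^\infty(\R^N\times[0,T))$, the integrals being absolutely convergent.
\end{definition}

Set
$$
p':=\frac{p}{p-1},\qquad \gamma:=\frac{1}{p-1},\qquad r_*:=\frac{N}{\theta p'},
$$
and let $p_*:=N/(N-\theta)$ if $N>\theta$ and $p_*:=\infty$ otherwise.
Note that $p'=N/\theta$ and $\gamma=(N-\theta)/\theta$ if $p=p_*$.
Hisa, Ishige, and Takahashi \cite{HIT} settled the local solvability for nonnegative $\mu$ when $p<p_*$.
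For $p\ge p_*$ they identified the borderline singularity
$$
\mu_c(x):=|x|^{-N}\left[\log\left(e+|x|^{-1}\right)\right]^{-\frac N\theta}\ \mbox{ if $p=p_*$},
\qquad
\mu_c(x):=|x|^{-\theta p'}\ \mbox{ if $p>p_*$}.
$$
Namely, problem~\eqref{P} with $\mu=\lambda\mu_c$ has a nonnegative local-in-time solution for small $\lambda>0$, and has none for large $\lambda$.
Ishige, Kawakami, and Takada replaced the pointwise bound by a bound on rearrangements.
The existence statements of \cite[Theorems~1.3 and 1.4]{IKT} read as follows; the norms are recalled in Section~1.1.

\begin{theorem}\label{T1}
Let $N>\theta$.
\begin{itemize}
\item[\rm(1)] Let $p=p_*$ and $T_*\in(0,\infty)$. There is $\varepsilon>0$ such that problem~\eqref{P} has a solution in $\R^N\times[0,T)$
whenever $T\le T_*$ and $|||\mu|||_{1,\gamma;T^{1/\theta}}\le\varepsilon$.
\item[\rm(2)] Let $p>p_*$. There is $\varepsilon>0$ such that problem~\eqref{P} has a solution in $\R^N\times[0,T)$
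whenever $T\in(0,\infty]$ and $\|\mu\|_{r_*,0;T^{1/\theta}}\le\varepsilon$.
\end{itemize}
\end{theorem}

Later, Oka \cite{Oka} allowed $\mu$ to be a distribution.
He gave sufficient conditions and necessary conditions, in Besov-type spaces, for the existence of solutions lying in Lorentz--Morrey spaces.
For $\theta=2$, criteria in terms of parabolic capacities, valid up to multiplicative constants,
were obtained by Baras and Pierre \cite{BP} and Nguyen \cite{Ng} for measure data,
and by Diebou and Phuc \cite{DP} for distributional initial data.

The hypotheses of Theorem~\ref{T1} are not necessary for solvability, and the constant $\varepsilon$ comes from a contraction argument.
To the best of our knowledge, the largest admissible $\varepsilon$ has not been determined, even for $\theta=2$.
In this paper we give a necessary condition and a sufficient condition which agree, including the constant,
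and we compute the largest $\varepsilon$ for local solvability.

\subsection{Norms and constants}
Let $B(z,r)$ be the open ball with center $z$ and radius $r$, and set $B_r:=B(0,r)$ and $\omega:=|B_1|$.
Let $f^*$ be the non-increasing rearrangement of $|f|$ and $\Phi(s):=\log(e+s)$.
As in \cite{IKT}, for $\rho\in(0,\infty]$ we set
\begin{align*}
|||f|||_{1,\alpha;\rho}&:=\sup_{z\in\R^N}\sup_{s>0}\ \Phi(s^{-1})^\alpha\int_0^s(f\chi_{B(z,\rho)})^*(\tau)\,d\tau,\\
\|f\|_{q,\alpha;\rho}&:=\sup_{z\in\R^N}\sup_{s>0}\ \left\{s\,\Phi(s^{-1})^\alpha(f\chi_{B(z,\rho)})^*(s)^q\right\}^{\frac1q}.
\end{align*}
Let $c_p:=(p-1)p^{-p'}$, so that
\begin{equation}\label{young}
\max_{s\ge0}\,(\alpha s-\beta s^p)=c_p\,\alpha^{p'}\beta^{1-p'},\qquad \alpha\ge0,\ \beta>0.
\end{equation}
Let $S(t)=e^{-tA}$ be the fractional heat semigroup, and set
$$
R_\kappa:=\int_0^\infty e^{-\kappa t}S(t)\,dt=(A+\kappa)^{-1}.
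$$
Here $\kappa>0$, and $\kappa=0$ is also allowed if $N>\theta$.
Let $\cH$ be the set of nonnegative, nonzero, compactly supported functions in $L^\infty(\R^N)$. We define
\begin{equation}\label{norm}
\cN_\kappa(\mu):=\sup_{h\in\cH}\ \frac{\int_{\R^N}R_\kappa h\,d|\mu|}{c_p\int_{\R^N}h^{p'}(R_\kappa h)^{1-p'}\,dx},
\qquad
\cN_\infty(\mu):=\lim_{\kappa\to\infty}\cN_\kappa(\mu).
\end{equation}
For finite $\kappa$, $\cN_\kappa$ is a translation invariant norm, possibly infinite.
It is non-increasing in $\kappa$ because $R_\kappa h$ is, so the limit exists in $[0,\infty]$.

For $N>\theta$ and $p\ge p_*$, we introduce the constants
$$
\Lambda(b):=2^\theta\,\frac{\Gamma(\frac{b+\theta}{2})\Gamma(\frac{N-b}{2})}{\Gamma(\frac b2)\Gamma(\frac{N-\theta-b}{2})}
\quad(0<b<N-\theta),
\qquad
\ell:=\left\{\begin{array}{ll}
\gamma\,\dfrac{2^{\theta-1}\Gamma(\frac\theta2)\Gamma(\frac N2)}{\Gamma(\frac{N-\theta}{2})} & \mbox{if }p=p_*,\vspace{4pt}\\
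\Lambda(\theta\gamma) & \mbox{if }p>p_*,
\end{array}\right.
$$
and
\begin{equation}\label{const}
\lambda_*:=c_p\,\ell^{p'},\qquad
\varepsilon_*:=\left\{\begin{array}{ll}
\gamma^{-1}N^{N/\theta}\omega\,\lambda_* & \mbox{if }p=p_*,\vspace{3pt}\\
\omega^{1/r_*}\lambda_* & \mbox{if }p>p_*.
\end{array}\right.
\end{equation}
For example, if $N=4$ and $\theta=p=2$, then $\lambda_*=1$ and $\varepsilon_*=8\pi^2$.

\subsection{Main results}
The first theorem holds for all $N\ge1$, $\theta\in(0,2]$, and $p>1$.
In every existence statement for measures below, the solution is nonnegative if $\mu\ge0$.

\begin{theorem}\label{T2}
Let $\mu$ be a Radon measure and $\kappa,T\in(0,\infty)$.
\begin{itemize}
\item[\rm(1)] If $\cN_\kappa(\mu)\le e^{-p'\kappa T}$, then problem~\eqref{P} has a solution in $\R^N\times[0,T)$.
\item[\rm(2)] If $\mu\ge0$ and problem~\eqref{P} has a nonnegative solution in $\R^N\times[0,T)$, then
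$$
\cN_\kappa(\mu)\le\left(1+\frac{b_p}{\kappa T}\right)^{p'},
$$
where $b_p$ depends only on $p$.
\item[\rm(3)] Let $N>\theta$. If $\cN_0(\mu)\le1$, then problem~\eqref{P} has a global-in-time solution.
If $\mu\ge0$, this condition is also necessary for the existence of a nonnegative global-in-time solution.
\end{itemize}
\end{theorem}

Letting $T\to0$ in (1) and $\kappa\to\infty$ in (2), we obtain the exact threshold.

\begin{corollary}\label{C1}
Let $\mu$ be a nonnegative Radon measure.
Problem~\eqref{P} has a nonnegative local-in-time solution if $\cN_\infty(\mu)<1$, and has none if $\cN_\infty(\mu)>1$.
\end{corollary}

Both alternatives occur when $\cN_\infty(\mu)=1$ (see Remark~\ref{R6}).
For $N>\theta$, the norm $\cN_\kappa$ is equivalent to a capacitary norm (see Proposition~\ref{P32}).

The next two theorems give the best constants in Theorem~\ref{T1}, and they include the endpoint.

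\begin{theorem}\label{T3}
Let $N>\theta$ and $p=p_*$.
\begin{itemize}
\item[\rm(1)] If $|||\mu|||_{1,\gamma;\rho}\le\varepsilon_*$ for some $\rho\in(0,1]$, then problem~\eqref{P} has a solution $u$ in $\R^N\times[0,c\rho^\theta)$ with
$$
\sup_{0<t<c\rho^\theta}\|u(t)\|_{p,N/\theta;\rho}\le C|||\mu|||_{1,\gamma;\rho}.
$$
Here $c,C>0$ depend only on $N$ and $\theta$.
\item[\rm(2)] For every $\varepsilon>\varepsilon_*$ there is $\mu\ge0$ with $|||\mu|||_{1,\gamma;\infty}\le\varepsilon$
for which problem~\eqref{P} has no nonnegative local-in-time solution.
\end{itemize}
\end{theorem}

\begin{theorem}\label{T4}
Let $N>\theta$ and $p>p_*$.
\begin{itemize}
\item[\rm(1)] If $\|\mu\|_{r_*,0;\rho}\le\varepsilon_*$ for some $\rho\in(0,\infty]$, then problem~\eqref{P} has a solution $u$ in $\R^N\times[0,c\rho^\theta)$ with
$$
\sup_{0<t<c\rho^\theta}\|u(t)\|_{pr_*,0;\rho}\le C\|\mu\|_{r_*,0;\rho}.
$$
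Here $c,C>0$ depend only on $N$, $\theta$, and $p$.
\item[\rm(2)] For every $\varepsilon>\varepsilon_*$ there is $\mu\ge0$ with $\|\mu\|_{r_*,0;\infty}\le\varepsilon$
for which problem~\eqref{P} has no nonnegative local-in-time solution.
\end{itemize}
\end{theorem}

The existence of a threshold for the family $\lambda\mu_c$ was observed in \cite{IKT}.
The following corollary gives its value and decides the borderline case.

\begin{corollary}\label{C2}
Let $N>\theta$ and $p\ge p_*$.
If $|\mu|\le\lambda_*\mu_c+C$ for some $C\ge0$, then problem~\eqref{P} has a local-in-time solution.
If $\mu\ge0$ and $\mu\ge\lambda\mu_c$ near the origin for some $\lambda>\lambda_*$, then it has no nonnegative local-in-time solution.
In particular, for $\mu=\lambda\mu_c$ with $\lambda>0$, a nonnegative local-in-time solution exists if and only if $\lambda\le\lambda_*$.
\end{corollary}

\begin{remark}
{\rm
Theorem~\ref{T1}, with its existence time, follows from these results.
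Indeed, assume its hypothesis with $T<\infty$.
By Theorem~\ref{T3} or \ref{T4}, the term $(\varepsilon_*/\varepsilon)|\mu|$ admits a nonnegative solution up to time $c'T$,
where $c'>0$ depends only on $N$, $\theta$, $p$, and $T_*$.
Theorem~\ref{T2}~(2) gives $\cN_{1/T}(\mu)\le C\varepsilon$, and Theorem~\ref{T2}~(1) applies if $\varepsilon$ is small.
The case $T=\infty$ is contained in Theorem~\ref{T4}.
}
\end{remark}

The last theorem takes cancellations in $\mu$ into account. It holds for all $N\ge1$ and $p>1$. Set
$$
\|f\|_{X_\kappa}:=\cN_\kappa(|f|^p)^{1/p}.
$$

\begin{theorem}\label{T5}
Let $\mu$ be a distribution, $T\in(0,\infty)$, and $\kappa=1/T$.
There are $\varepsilon,C>0$, depending only on $N$, $\theta$, and $p$, with the following properties.
\begin{itemize}
\item[\rm(1)] If $\mu=(A+\kappa)f$ with $\|f\|_{X_\kappa}\le\varepsilon$, then problem~\eqref{P} has a solution $u$ in $\R^N\times[0,T)$
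with $\sup_{0<t<T}\|u(t)\|_{X_\kappa}\le C$.
\item[\rm(2)] If problem~\eqref{P} has a solution $u$ in $\R^N\times[0,T)$, of any sign, with $M:=\sup_{0<t<T}\|u(t)\|_{X_\kappa}<\infty$,
then $\mu=(A+\kappa)f$ for some $f$ with $\|f\|_{X_\kappa}\le C(M+M^p)$.
\end{itemize}
\end{theorem}

We now explain the proofs and their origins.
The quotient in \eqref{norm} comes from the duality criterion of Baras and Pierre \cite{BP}, applied to the stationary equation $(A+\kappa)v=v^p+\mu$.
Their criterion also applies to parabolic problems, with test functions depending on $x$ and $t$.
The point of Theorem~\ref{T2} is that the time variable can be removed without loss in the constant.
For this we refine the test function argument of \cite[Lemma~2.1]{HIT}.
Assertion~(3) is an analogue in $\R^N$ of the relation between global and stationary solutions found in \cite{BCMR} for bounded domains.
The link between stationary problems and capacities is due to \cite{AP,BP,KV}, and our proof of Proposition~\ref{P32} follows Maz'ya and Verbitsky \cite{MV}.
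The idea in Theorem~\ref{T5} of imposing a capacitary condition on the $p$-th power of the linear solution is used for initial data in \cite{DP}.

Theorems~\ref{T3} and \ref{T4} rest on comparison of concentrations, in the tradition of \cite{Ta,VV}.
Since the hypotheses are only uniformly local, $\mu$ cannot be rearranged in the whole space.
We rearrange it in each ball of a covering, and glue the pieces by convexity.
The gluing produces an error of lower order, which is absorbed even at the endpoint by a perturbation of the singular profile.
For $\theta=2$ and $p>p_*$, the number $\lambda_*$ already appears in Bernard's pointwise sufficient condition for the stationary problem \cite{Be}.
The logarithmic profile used for $p=p_*$ is that of the isolated singularities of $Av=v^{p_*}$ (see \cite{Av,CH}).

Section~2 collects preliminary facts, and Section~3 deals with the stationary problem.
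Theorem~\ref{T2} is proved in Section~4.
In Section~5 we establish the uniformly local comparison principle,
which is used in Section~6 to prove Theorems~\ref{T3} and \ref{T4} and Corollary~\ref{C2}.
Section~7 contains the proof of Theorem~\ref{T5}.

\section{Preliminaries}
The letters $C$ and $c$ denote positive constants which may change from line to line.
Inequalities between measurable functions are understood almost everywhere.
We write $\|\nu\|_\ul:=\sup_z|\nu|(B(z,1))$.
Taking $h=\chi_{B(z,1)}$ in \eqref{norm}, we see that
\begin{equation}\label{ul}
\|\nu\|_\ul\le C_\kappa\,\cN_\kappa(\nu).
\end{equation}

\subsection{Fundamental solutions}
Let $G(x,t)$ be the kernel of $S(t)$.
It is positive, radially non-increasing in $x$, has integral $1$, and satisfies
\begin{equation}\label{G}
G(x,t)=t^{-\frac N\theta}G(t^{-\frac1\theta}x,1),\qquad G(x,t)\le Ct|x|^{-N-\theta}
\end{equation}
(see e.g.\ \cite[Section~2.3]{IKT}).
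Hence the kernel $k_\kappa$ of $R_\kappa$ is positive, radially non-increasing, and locally integrable.
If $\kappa>0$, then $\int k_\kappa\,dx=1/\kappa$ and $k_\kappa(x)\le C\kappa^{-2}|x|^{-N-\theta}$.
If $N>\theta$, then $R_0$ is the Riesz potential:
\begin{equation}\label{riesz}
k_0(x)=c_{N,\theta}|x|^{\theta-N},\quad c_{N,\theta}:=\frac{\Gamma(\frac{N-\theta}2)}{2^\theta\pi^{N/2}\Gamma(\frac\theta2)},
\qquad R_0|\cdot|^{-b-\theta}=\frac{|\cdot|^{-b}}{\Lambda(b)}
\end{equation}
for $0<b<N-\theta$ (see \cite[Section~5.10]{LL}). By \eqref{G} and monotone convergence,
\begin{equation}\label{kscale}
k_\kappa(rx)=r^{\theta-N}k_{\kappa r^\theta}(x)\quad(r>0),\qquad \lim_{x\to0}\frac{k_\kappa(x)}{k_0(x)}=1.
\end{equation}
Set $K_T:=\int_0^TS(t)\,dt$, and denote its kernel by $H_T$. Then $H_T\le e^{\kappa T}k_\kappa$.
If $N>\theta$, we also have
\begin{equation}\label{H}
H_T\le k_0,\qquad H_T(x)\le CT^2|x|^{-N-\theta}.
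\end{equation}

\subsection{Comparison lemmas}
We call a function $Z\in L^1_{\rm loc}(\R^N)$ admissible if either $\theta=2$ or $(1+|x|)^{-N-\theta}Z\in L^1(\R^N)$.

\begin{lemma}\label{L21}
Let $\kappa>0$, and let $Z$ be admissible.
\begin{itemize}
\item[\rm(1)] If $Z$ is smooth, $(A+\kappa)Z\ge0$, and $\liminf_{|x|\to\infty}Z(x)\ge0$, then $Z\ge0$.
\item[\rm(2)] If $Z\ge0$ and $(A+\kappa)Z\ge\nu$ in the sense of distributions, where $\nu$ is a nonnegative Radon measure, then $Z\ge R_\kappa\nu$.
\end{itemize}
\end{lemma}
{\bf Proof.}
If (1) fails, then $Z$ has a negative global minimum. At the minimum point $AZ\le0$ and $\kappa Z<0$, a contradiction.
For (2), let $\varrho_n\ge0$ be standard mollifiers.
For $g\in C_0^\infty(\R^N)$ with $0\le g\le\varrho_n*\nu$, assertion (1) applies to $\varrho_n*Z-R_\kappa g$.
Letting $g$ increase to $\varrho_n*\nu$, we get $\varrho_n*Z\ge\varrho_n*R_\kappa\nu$.
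In particular $R_\kappa\nu\in L^1_{\rm loc}$, and we let $n\to\infty$.
$\Box$

\begin{lemma}\label{L22}
Let $T\in(0,\infty]$, and let $u_0$ satisfy the identity of Definition~{\rm\ref{D1}} with the nonlinear term deleted.
Suppose that $U\ge0$ satisfies $\sup_{0<t<T}\|U(t)^p\|_\ul<\infty$ and
$$
|u_0(t)|+\int_0^tS(t-s)U(s)^p\,ds\le U(t),\qquad 0<t<T.
$$
Then problem~\eqref{P} has a solution $u$ in $\R^N\times[0,T)$ with $|u|\le U$, and $u\ge0$ if $u_0\ge0$.

In particular, if $\mu$ is a Radon measure and $U=U(x)\ge0$ satisfies
\begin{equation}\label{super}
\|U^p\|_\ul<\infty,\qquad K_T(U^p+|\mu|)\le U,
\end{equation}
then there is a solution with $|u|\le U$, which is nonnegative if $\mu\ge0$.
\end{lemma}
{\bf Proof.}
The map $u\mapsto u_0+\int_0^tS(t-s)F_p(u(s))\,ds$ preserves order and maps the set $\{|u|\le U\}$ into itself.
Its iterates starting from $-U$, or from $0$ if $u_0\ge0$, are therefore non-decreasing.
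By dominated convergence their limit $u$ is a fixed point.

For a test function $\varphi$, we have $|-\partial_t\varphi+A\varphi|\le C(1+|x|)^{-N-\theta}$ and
\begin{equation}\label{dual}
\int_s^TS(t-s)(-\partial_t\varphi+A\varphi)(t)\,dt=\varphi(s).
\end{equation}
Since $S(t)$ does not increase $\|\cdot\|_\ul$, Fubini's theorem and \eqref{dual} show that $u$ is a solution.
Under \eqref{super} we have $\|\mu\|_\ul<\infty$, because $H_T$ is bounded below on $B_2$.
By \eqref{dual} again, we can take $u_0(t)=K_t\mu$.
$\Box$

\subsection{Rearrangements}
Let ${\mathcal D}$ be the set of nonnegative, locally integrable, radially non-increasing functions tending to $0$ at infinity.
For $g\ge0$ and $V\in{\mathcal D}$, we write $g\prec V$ if
$$
\int_Eg\,dx\le\int_{B_r}V\,dx\quad\mbox{whenever}\quad|E|\le|B_r|.
$$
Equivalently, $\int_0^sg^*\le\int_0^sV^*$ for all $s>0$. We use three standard facts.
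\begin{itemize}
\item[(R1)] If $g_i\prec V_i$ for $i=1,2$, then $g_1+g_2\prec V_1+V_2$.
The relation $g\prec V$ is preserved under non-decreasing limits of $g$.
\item[(R2)] If $g\prec V$ and $V^p\in{\mathcal D}$, then $g^p\prec V^p$.
\item[(R3)] If $g\prec V$ and $k\in{\mathcal D}$, then $\int_Ek*g\,dx\le\int_{B_r}k*V\,dx$ whenever $|E|\le|B_r|$.
\end{itemize}
Property (R1) is immediate, and (R2) is the Hardy--Littlewood--P\'olya inequality.
For (R3), let $g^\sharp$ be the symmetric decreasing rearrangement of $g$.
The Riesz rearrangement inequality \cite[Theorem~3.7]{LL} gives $\int_Ek*g\le\int(k*\chi_{B_r})g^\sharp$.
Since $k*\chi_{B_r}$ is radially non-increasing, the layer cake formula allows us to replace $g^\sharp$ by $V$.

\section{The stationary problem}
The equivalence in the next proposition is a case of the criterion of Baras and Pierre \cite{BP}. We include a short proof.

\begin{proposition}\label{P31}
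Let $\nu$ be a nonnegative Radon measure.
Then $\cN_\kappa(\nu)\le1$ if and only if there is an almost everywhere finite function $v\ge0$ such that
\begin{equation}\label{stat}
v\ge R_\kappa(v^p+\nu).
\end{equation}
Any such $v$ satisfies $\cN_\kappa(v^p)\le 2^p/(2^{p-1}-1)$. Consequently, for any Radon measure $\mu$,
\begin{equation}\label{RX}
\big\|R_\kappa|\mu|\big\|_{X_\kappa}\le C\cN_\kappa(\mu),
\end{equation}
where $C$ depends only on $p$.
\end{proposition}
{\bf Proof.}
\underline{Step 1.}
Assume \eqref{stat}. Since $k_\kappa$ is locally bounded below, $v\in L^p_{\rm loc}$.
For $h\in\cH$, Fubini's theorem and \eqref{young} give
$$
\int R_\kappa h\,d\nu\le\int(hv-v^pR_\kappa h)\,dx\le c_p\int h^{p'}(R_\kappa h)^{1-p'}\,dx.
$$
Thus $\cN_\kappa(\nu)\le1$.
The function $w=v/2$ satisfies $w\ge R_\kappa(w^p+(2^{p-1}-1)w^p)$.
The implication just proved then yields the bound on $\cN_\kappa(v^p)$.

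\noindent\underline{Step 2.}
Assume $\cN_\kappa(\nu)\le1$. Fix $n\in{\mathbb N}$, and set $B:=B_n$ and $f_n:=\chi_B\min\{R_\kappa\nu,n\}$.
Functions on $B$ are extended by zero.
Let ${\mathcal C}$ be the set of $g\in L^1(B)$ such that $g\le v-R_\kappa v^p$ in $B$ for some nonnegative $v\in L^p(B)$.
This set is convex and contains all nonpositive functions.

It is also closed. Indeed, let $g_j\to g$ in $L^1(B)$, with corresponding functions $v_j$. Then
$$
k_\kappa(2ne_1)|B|\int_Bv_j^p\,dx\le\int_Bv_j\,dx+\|g_j\|_{L^1(B)},
$$
where $e_1$ is a unit vector. Hence $\{v_j\}$ is bounded in $L^p(B)$.
By Mazur's lemma and convexity, after passing to convex combinations of the pairs $(g_j,v_j)$, we may assume $v_j\to v$ in $L^p(B)$.
Then $R_\kappa v_j^p\to R_\kappa v^p$ in $L^1(B)$, and $g\in{\mathcal C}$.

Suppose that $f_n\notin{\mathcal C}$.
The Hahn--Banach theorem gives $h\in L^\infty(B)$ with $\int f_nh>\sup_{g\in{\mathcal C}}\int gh$.
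Since ${\mathcal C}$ contains all nonpositive functions, $h\in\cH$.
Take the bounded function $v:=(h/(pR_\kappa h))^\gamma$ and $g:=v-R_\kappa v^p$ in $B$. Then
$$
\int gh\,dx=c_p\int h^{p'}(R_\kappa h)^{1-p'}\,dx\ge\int R_\kappa h\,d\nu\ge\int f_nh\,dx,
$$
which is a contradiction. Thus $f_n\in{\mathcal C}$.

\noindent\underline{Step 3.}
By Step 2, iteration from $0$ gives a minimal solution $v_n\in L^p(B_n)$ of $v_n=\chi_{B_n}R_\kappa v_n^p+f_n$, and $v_n\le v_{n+1}$.
For $j\le n$ we have
$$
k_\kappa(2je_1)|B_j|\int_{B_j}v_n^p\,dx\le\int_{B_j}v_n\,dx.
$$
Hence $\{v_n\}$ is bounded in $L^p_{\rm loc}$, and its limit satisfies \eqref{stat} with equality.
Finally, if $\cN_\kappa(\mu)=1$, then $R_\kappa|\mu|\le v$ for a function $v$ as in \eqref{stat} with $\nu=|\mu|$.
This gives \eqref{RX} by homogeneity.
$\Box$
\vspace{5pt}

We next compare $\cN_\kappa$ with the capacity
$$
\Cp_\kappa(E):=\inf\left\{\int g^{p'}dx\,:\,g\ge0,\ R_\kappa g\ge1\mbox{ on }E\right\}.
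$$
For $\theta=2$ and $\kappa=1$ this is the Bessel capacity $C_{2,p'}$.
The comparison is not used in the proofs of the main theorems.

\begin{proposition}\label{P32}
Let $N>\theta$ and $\kappa>0$, and set $M_\kappa(\mu):=\sup_E|\mu|(E)/\Cp_\kappa(E)$, where $E$ runs over compact sets and $0/0:=0$. Then
$$
C^{-1}M_\kappa(\mu)\le\cN_\kappa(\mu)\le CM_\kappa(\mu),
$$
where $C$ depends only on $N$, $\theta$, and $p$.
\end{proposition}
{\bf Proof.}
By scaling we may assume $\kappa=1$, and we may take $\mu\ge0$.
Let $g\in C_0^\infty(\R^N)\cap\cH$, $\phi:=R_1g$, and $h:=p'\phi^{p'-1}g$.
By convexity, $(A+1)\phi^{p'}\le p'\phi^{p'-1}(A+1)\phi=h$.
Lemma~\ref{L21}~(1) gives $\phi^{p'}\le R_1h$, and so
$$
\int(R_1g)^{p'}d\mu\le c_p\cN_1(\mu)\int h^{p'}\phi^{p'(1-p')}\,dx=C\cN_1(\mu)\int g^{p'}dx.
$$
By Fatou's lemma this extends to all nonnegative $g\in L^{p'}$. Hence $M_1(\mu)\le C\cN_1(\mu)$.

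Conversely, let $M_1(\mu)=1$.
For a radially non-increasing kernel, the capacitary bound implies the trace inequality
$\int(R_1g)^{p'}d\mu\le C\int g^{p'}dx$ for $g\ge0$ (see \cite[Theorem~7.2.1]{AH}).
By duality, $\int(R_1(\chi_B\mu))^pdx\le C\mu(B)$ for every ball $B$.
Since $k_1(x)\ge c|x|^{\theta-N}$ in $B_2$, it follows that $\mu(B(x,r))\le Cr^{N-\theta p'}$ for $r\le1$.

Set $\Psi_r[\nu](x):=\int_r^1\nu(B(x,t))t^{\theta-N-1}dt$. The bounds on $k_1$ give
\begin{equation}\label{Psi}
c\,\Psi_0[\nu]\le R_1\nu\le C(\Psi_0[\nu]+\|\nu\|_\ul),\qquad\nu\ge0.
\end{equation}
Put $\phi:=R_1\mu$, fix $x$ with $\phi(x)<\infty$, and write $\Psi_r:=\Psi_r[\mu](x)$. Then $\Psi_r\le Cr^{-\theta\gamma}$.
By \eqref{Psi}, the part of $\mu$ outside $B(x,2r)$ contributes at most $C(\Psi_r+1)$ to $\phi$ in $B(x,r)$. Therefore
$$
\int_{B(x,r)}\phi^p\,dy\le C\mu(B(x,2r))+Cr^N(\Psi_r+1)^p,\qquad0<r\le1.
$$
In particular $\|\phi^p\|_\ul\le C$, and \eqref{Psi} yields
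$R_1\phi^p(x)\le C\big(1+\Psi_0+\int_0^1r^{\theta-1}\Psi_r^p\,dr\big)$.
Integrating by parts, we have
$$
\int_0^1r^{\theta-1}\Psi_r^p\,dr=\frac p\theta\int_0^1r^\theta\Psi_r^{p-1}\mu(B(x,r))r^{\theta-N-1}dr\le C\Psi_0.
$$
Thus $R_1(\phi+1)^p\le C_0(\phi+1)$.
If $C_0\delta^{p-1}=1/2$, then $v=\delta(\phi+1)$ satisfies \eqref{stat} with $\nu=\delta\mu/2$.
Hence $\cN_1(\mu)\le2/\delta$.
$\Box$

\section{Proof of Theorem~\ref{T2}}
We first derive the equation for a time average of a solution.
Fix an integer $n>p'$ and a nonnegative $\zeta\in C_0^\infty([0,1))$ with $\int_0^1\zeta^n\,dt=1$, both depending only on $p$.
For $T<\infty$, set $\eta(t):=T^{-1}\zeta(t/T)^n$. Then
\begin{equation}\label{eta}
\int_0^T\eta\,dt=1,\qquad
b:=\left(\int_{\{\eta>0\}}|\eta'|^{p'}\eta^{1-p'}dt\right)^{\frac1{p'}}=\frac{b_p}{T},
\end{equation}
where $b_p<\infty$ depends only on $p$.
Let $u$ be a solution in $\R^N\times[0,T)$ and $w:=\int_0^Tu\eta\,dt$.
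Taking $\varphi=\phi(x)\eta(t)$ in Definition~\ref{D1}, we obtain
\begin{equation}\label{avg}
Aw=\mu+\int_0^T\big(F_p(u)\eta+u\eta'\big)\,dt
\end{equation}
in the sense of distributions.
If $\theta<2$ and $\phi\ge0$ is nonzero, then $|A\phi(x)|\ge c|x|^{-N-\theta}$ for large $|x|$.
Hence the absolute convergence in Definition~\ref{D1} implies that $w$ is admissible.
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T2}.}
We prove (1). By Proposition~\ref{P31}, there is $v\ge R_\kappa(v^p+e^{p'\kappa T}|\mu|)$,
and $\|v^p\|_\ul<\infty$ by \eqref{ul}.
Set $U:=e^{-\gamma\kappa T}v$. Since $p\gamma=p'=\gamma+1$, we have
$$
K_T(U^p+|\mu|)\le e^{\kappa T}R_\kappa\big(e^{-p'\kappa T}v^p+|\mu|\big)\le e^{-\gamma\kappa T}v=U.
$$
Lemma~\ref{L22} gives (1).

We prove (2). Set $Y:=(\int_0^Tu^p\eta\,dt)^{1/p}\in L^p_{\rm loc}$.
H\"older's inequality and \eqref{eta} give $0\le w\le Y$ and $|\int_0^Tu\eta'\,dt|\le bY$.
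By \eqref{young}, $Q:=Y^p-bY+c_pb^{p'}\ge0$.
It follows from \eqref{avg} that $Z:=w+c_pb^{p'}/\kappa$ satisfies $(A+\kappa)Z\ge\mu+Q$.
Lemma~\ref{L21}~(2) yields $Z\ge R_\kappa(\mu+Q)$.

Let $h\in\cH$ and $\xi:=R_\kappa h$, so that $\kappa\int\xi\,dx=\int h\,dx$. Then
$$
\int\xi\,d\mu+\int\xi Q\,dx\le\int hZ\,dx\le\int\big(hY+c_pb^{p'}\xi\big)\,dx<\infty.
$$
We subtract $\int\xi Q\,dx$ and use \eqref{young} to obtain
\begin{equation}\label{key}
\int\xi\,d\mu\le\int\big((h+b\xi)Y-\xi Y^p\big)\,dx
\le c_p\big\|h\xi^{-1/p}+b\,\xi^{1/p'}\big\|_{L^{p'}}^{p'}.
\end{equation}
On the other hand, $\kappa\|\xi\|_{L^1}=\int h\,dx\le\|h\xi^{-1/p}\|_{L^{p'}}\|\xi\|_{L^1}^{1/p}$, that is,
\begin{equation}\label{mass}
\kappa\,\|\xi^{1/p'}\|_{L^{p'}}\le\|h\xi^{-1/p}\|_{L^{p'}}.
\end{equation}
By \eqref{key}, \eqref{mass}, and Minkowski's inequality,
$$
\int\xi\,d\mu\le\Big(1+\frac b\kappa\Big)^{p'}c_p\int h^{p'}\xi^{1-p'}dx.
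$$
This proves (2).

We prove (3). If $\cN_0(\mu)\le1$, then Proposition~\ref{P31} and \eqref{ul} give \eqref{super} with $T=\infty$, since $K_\infty=R_0$.
Conversely, let $\mu\ge0$ admit a nonnegative global-in-time solution.
Letting $T\to\infty$ in (2), we get $\cN_\kappa(\mu)\le1$ for all $\kappa>0$.
For each $h\in\cH$, we have $R_\kappa h\uparrow R_0h$ as $\kappa\downarrow0$.
Passing to the limit in the quotient in \eqref{norm}, we obtain $\cN_0(\mu)\le1$.
$\Box$

\section{Symmetrization in uniformly local spaces}
In Sections~5 and 6 we assume $N>\theta$. Let
\begin{equation}\label{delta}
0<\delta<\min\{1/2,\,\theta,\,N-\theta\}.
\end{equation}
For $\sigma>0$, we define
$$
J_\sigma W(x):=\sigma^{-\delta}\int_{\R^N}|x-y|^{\theta+\delta-N}W(y)\,dy.
$$
The following proposition reduces problem~\eqref{P} to an inequality for radial functions in one ball.
The coefficient of the leading term $R_0W$ in \eqref{model} is exactly $1$, which is what yields best constants.

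\begin{proposition}\label{P51}
Let $\sigma,\epsilon>0$.
Let $f,V\in{\mathcal D}$ vanish outside $B_\sigma$, and suppose that $W:=V^p+f$ is integrable and satisfies
\begin{equation}\label{model}
R_0W+\epsilon J_\sigma W\le V\quad\mbox{in}\quad B_\sigma.
\end{equation}
Let $\mu$ be a function such that $|\mu|\chi_{B(z,\sigma)}\prec f$ for all $z\in\R^N$.
Then there is $U\ge0$ satisfying \eqref{super} with $T=c\sigma^\theta$, and
$$
U\chi_{B(z,\sigma)}\prec CV\quad\mbox{for all }z\in\R^N.
$$
Here $c$ depends only on $N$, $\theta$, $\delta$, and $\epsilon$, and $C$ depends only on $N$.
\end{proposition}
{\bf Proof.}
Set $z_j:=\sigma j/(2\sqrt N)$ and $D_j:=B(z_j,\sigma)$ for $j\in{\mathbb Z}^N$.
Products of hat functions on this lattice give functions $\zeta_j\ge0$ with $\sum_j\zeta_j=1$, ${\rm supp}\,\zeta_j\subset D_j$, and
$$
|\zeta_j(x)-\zeta_j(y)|\le\min\{1,C_N|x-y|/\sigma\}.
$$
Let $T=\tau\sigma^\theta$, where $\tau\in(0,1)$ is chosen below, and set $e(x):=\min\{1,C_N|x|/\sigma\}H_T(x)$.
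By \eqref{H} and \eqref{delta},
\begin{equation}\label{e}
e(x)\le C\Big(\frac{|x|}\sigma\Big)^{2\delta}|x|^{\theta-N}\Big(\frac T{|x|^\theta}\Big)^{\frac\delta\theta}
=C\tau^{\frac\delta\theta}\sigma^{-\delta}|x|^{\theta+\delta-N}.
\end{equation}
Define $v_j^0:=0$ and
$$
g_j^n:=\big((v_j^n)^p+|\mu|\big)\chi_{D_j},\qquad
v_j^{n+1}:=\chi_{D_j}\Big(R_0g_j^n+\sum_ie*g_i^n\Big).
$$
These sequences are non-decreasing in $n$.

We prove by induction that $v_j^n\prec V$ for all $j$. Assume this for some $n$.
By (R1) and (R2), $g_i^n\prec W$ for all $i$, and in particular $\|g_i^n\|_{L^1}\le\|W\|_{L^1}$.
Let $E\subset D_j$ and $|E|=|B_r|$, so that $r\le\sigma$.
The number of indices $i$ with $|z_i-z_j|\le4\sigma$ depends only on $N$. Hence (R3) and \eqref{e} give
$$
\int_E\Big(R_0g_j^n+\sum_{|z_i-z_j|\le4\sigma}e*g_i^n\Big)dx\le\int_{B_r}\big(R_0W+C\tau^{\frac\delta\theta}J_\sigma W\big)\,dx.
$$
For the other indices, $|x-y|\ge|z_i-z_j|/2$ if $x\in D_j$ and $y\in D_i$. By \eqref{H}, we have in $D_j$
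$$
\sum_{|z_i-z_j|>4\sigma}e*g_i^n\le CT^2\|W\|_{L^1}\sum_{i\ne j}|z_i-z_j|^{-N-\theta}
\le C\tau^2\sigma^{\theta-N}\|W\|_{L^1}\le C\tau^2\inf_{B_\sigma}J_\sigma W.
$$
Choose $\tau$ so that $C(\tau^{\delta/\theta}+\tau^2)\le\epsilon$.
Then \eqref{model} gives $\int_Ev_j^{n+1}\le\int_{B_r}V$.
Since $v_j^{n+1}$ vanishes outside $D_j$, the induction is complete.

Let $v_j$ and $g_j$ be the limits as $n\to\infty$, and set $U:=\sum_j\zeta_jv_j$.
By (R1), $v_j\prec V$.
Each ball of radius $\sigma$ meets a bounded number of the $D_j$, so $U\chi_{B(z,\sigma)}\prec CV$.
Then $\|U^p\|_\ul<\infty$ by (R2).
By convexity, $U^p+|\mu|\le\sum_i\zeta_ig_i$. Moreover,
$$
H_T(x-y)\zeta_i(y)\le\zeta_i(x)k_0(x-y)+e(x-y).
$$
Therefore
$$
K_T(U^p+|\mu|)\le\sum_i\zeta_iR_0g_i+\sum_ie*g_i=\sum_j\zeta_j\Big(R_0g_j+\sum_ie*g_i\Big)=U.
$$
Thus Proposition~\ref{P51} follows.
$\Box$

\section{Proofs of Theorems~\ref{T3} and \ref{T4}}
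Let $p\ge p_*$. Set $m:=\theta\gamma$, $L=L(|x|):=\log(1/|x|)$, and
$$
\psi(x):=|x|^{-m}L^{-\gamma}\quad(|x|<1)\ \mbox{ if $p=p_*$},\qquad\psi(x):=|x|^{-m}\ \mbox{ if $p>p_*$}.
$$
If $p>p_*$, then $m<N-\theta$ and $\psi^p=|x|^{-m-\theta}=\mu_c$.
If $p=p_*$, then $m=N-\theta$, $\psi^p=|x|^{-N}L^{-\gamma-1}\ge\mu_c$, and $\psi^p/\mu_c\to1$ as $x\to0$.
In the latter case we use the identities
\begin{equation}\label{logint}
\int_{B_r}|y|^{-N}L(|y|)^{-s-1}dy=\frac{N\omega}sL(r)^{-s}\quad(s>0,\ r<1),\qquad
c_{N,\theta}\frac{N\omega}\gamma=\frac1\ell.
\end{equation}
In both cases, the number $a:=(\ell/p)^\gamma$ satisfies
\begin{equation}\label{a}
a^p+\lambda_*=\ell a=pa^p,\qquad\lambda_*=\max_{s\ge0}\,(\ell s-s^p).
\end{equation}

\subsection{Radial supersolutions}
\begin{lemma}\label{L61}
Let $p=p_*$ and $C_0\ge0$, and fix $\delta$ as in \eqref{delta}.
There are $\eta,\epsilon,\sigma_0\in(0,1)$ such that, for every $\sigma\le\sigma_0$, the functions
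$$
f:=\lambda_*\psi^p\Big(1+\frac{C_0}L\Big)\chi_{B_\sigma},\qquad V:=a\psi(1+\eta\beta)\chi_{B_\sigma},
\qquad\mbox{where}\quad\beta:=\Big(\frac{L(\sigma)}L\Big)^{\frac12},
$$
belong to ${\mathcal D}$, and $W=V^p+f$ is integrable and satisfies \eqref{model}.
\end{lemma}
{\bf Proof.}
The constants in this proof are independent of $\eta\in(0,1)$ and $\sigma\le e^{-1}$.
We have $0<\beta\le1$ in $B_\sigma$.
The derivatives of $\log f$ and $\log V$ with respect to $L$ are at least $N-\theta-C/L$.
Hence $f,V\in{\mathcal D}$ if $\sigma_0$ is small. By Taylor's theorem and \eqref{a},
\begin{equation}\label{Wc}
W\le\ell a\,\psi^p\Big(1+\eta\beta+C\eta^2\beta^2+\frac CL\Big)\le C\psi^p\quad\mbox{in}\quad B_\sigma.
\end{equation}
In particular $W$ is integrable.

Let $r=|x|<\sigma$ and $d\in\{\theta,\theta+\delta\}$. We claim that
\begin{equation}\label{pot}
\int|x-y|^{d-N}W(y)\,dy\le r^{d-N}\Big(\int_{B_r}W\,dy+CL(r)^{-\gamma-1}\Big).
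\end{equation}
For $|y|\le r/2$ we have $|x-y|^{d-N}\le r^{d-N}(1+C|y|/r)$, and
$\int_{B_r}(|y|/r)\psi^p\,dy\le CL(r)^{-\gamma-1}$.
For $r/2<|y|<\sigma$, since $L(|y|)\ge1$, we have $L(r)\le L(|y|)(1+\log_+(|y|/r))$.
This region therefore contributes at most
$$
CL(r)^{-\gamma-1}\int_{|y|>r/2}|x-y|^{d-N}|y|^{-N}\Big(1+\log_+\frac{|y|}r\Big)^{\gamma+1}dy=CL(r)^{-\gamma-1}r^{d-N}.
$$
This proves \eqref{pot}.

Set $q:=\gamma/(\gamma+\frac12)<1$. By \eqref{logint}, \eqref{Wc}, and \eqref{pot}, we have in $B_\sigma$
$$
R_0W\le a\psi\Big(1+q\eta\beta+C\eta^2\beta^2+\frac CL\Big),\qquad J_\sigma W\le C\Big(\frac r\sigma\Big)^\delta\psi.
$$
Furthermore, $\beta^2\le\beta$ and $1/L\le\beta/L(\sigma)$.
Since $L/L(\sigma)\le1+L-L(\sigma)$, we also have $(r/\sigma)^\delta=e^{-\delta(L-L(\sigma))}\le C\beta$. Hence
$$
V-R_0W-\epsilon J_\sigma W\ge a\psi\beta\Big((1-q)\eta-C\eta^2-\frac C{L(\sigma_0)}-C\epsilon\Big)\quad\mbox{in}\quad B_\sigma.
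$$
The right-hand side is positive if we first take $\eta$ small, and then take $\sigma_0$ and $\epsilon$ small.
$\Box$

\begin{lemma}\label{L62}
Let $p>p_*$.
There are $\delta$ as in \eqref{delta}, $\eta$ with $0<|\eta|\le1/2$, and $\epsilon>0$ such that, for every $\sigma>0$, the functions
$$
f:=\lambda_*\psi^p(1+\eta^2\beta)\chi_{B_\sigma},\qquad V:=a\psi(1+\eta\beta)\chi_{B_\sigma},
\qquad\mbox{where}\quad\beta:=\Big(\frac{|x|}\sigma\Big)^\delta,
$$
belong to ${\mathcal D}$, and $W=V^p+f$ is integrable and satisfies \eqref{model}.
\end{lemma}
{\bf Proof.}
The function $\Lambda$ is positive, real analytic, and nonconstant in $(0,N-\theta)$.
We can thus choose $\delta<m/2$ satisfying \eqref{delta} such that $q:=\Lambda(m)/\Lambda(m-\delta)\ne1$.
For $|\eta|\le1/2$, differentiation shows that $f,V\in{\mathcal D}$, and $W$ is integrable because $m+\theta<N$.
By Taylor's theorem and \eqref{a}, there is $C_1\ge1$, independent of $\eta$ and $\sigma$, such that
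$$
W\le\ell a\,\psi^p\big(1+\eta\beta+C_1\eta^2(\beta+\beta^2)\big)
$$
in $B_\sigma$.
This inequality holds in the whole of $\R^N$, since $1+t+t^2>0$ for all $t\in\R$.
Applying \eqref{riesz} with $b=m$, $m-\delta$, and $m-2\delta$, we obtain
$$
R_0W\le a\psi(1+q\eta\beta+C\eta^2\beta)\quad\mbox{in}\quad B_\sigma.
$$
Since $W\le C|x|^{-m-\theta}$ and $\delta<m$, we also have $J_\sigma W\le C\psi\beta$. Therefore
$$
V-R_0W-\epsilon J_\sigma W\ge a\psi\beta\big((1-q)\eta-C\eta^2-C\epsilon\big)\quad\mbox{in}\quad B_\sigma.
$$
It suffices to take $\eta$ small with the same sign as $1-q$, and then $\epsilon$ small.
$\Box$

\subsection{Nonexistence}
\begin{proposition}\label{P61}
Let $\mu$ be a nonnegative Radon measure such that $\mu\ge\lambda\mu_c$ near the origin for some $\lambda>\lambda_*$.
Then problem~\eqref{P} has no nonnegative local-in-time solution.
\end{proposition}
{\bf Proof.}
Let $\kappa>0$. We first show that there are $r_0,c>0$ such that, for all $r\le r_0$,
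\begin{equation}\label{low}
R_\kappa(\psi^p\chi_{B_r})\ge c\psi\ \mbox{ in }B_r,\qquad
\liminf_{x\to0}\frac{R_\kappa(\psi^p\chi_{B_r})(x)}{\psi(x)}\ge\frac1\ell.
\end{equation}
For $x\in B_r$ and $0<s\le1$, the monotonicity of $k_\kappa$ gives
\begin{equation}\label{low2}
R_\kappa(\psi^p\chi_{B_r})(x)\ge k_\kappa((1+s)x)\int_{B_{s|x|}}\psi^p\,dy.
\end{equation}
Taking $s=1$ and using \eqref{kscale}, we obtain the first inequality in \eqref{low}.
If $p=p_*$, then \eqref{kscale}, \eqref{logint}, and \eqref{low2} show that the lower limit is at least $(1+s)^{\theta-N}/\ell$, and we let $s\to0$.
If $p>p_*$, then by \eqref{kscale} the quotient in \eqref{low} equals
$$
\int_{B_{r/|x|}}k_{\kappa|x|^\theta}(e_1-y)|y|^{-m-\theta}dy.
$$
As $x\to0$, this increases to $1/\Lambda(m)=1/\ell$ by \eqref{riesz}. Thus \eqref{low} holds.

Suppose that a nonnegative local-in-time solution exists.
Take $\tau\in(0,1)$ and $\lambda'$ with $\lambda_*<\lambda'<\tau\lambda$.
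By Theorem~\ref{T2}~(2), $\cN_\kappa(\tau\mu)\le1$ for some $\kappa>0$.
Proposition~\ref{P31} gives an almost everywhere finite $v\ge R_\kappa(v^p+\tau\mu)$.
Let $\alpha_r<\infty$ be the essential infimum of $v/\psi$ in $B_r$.
For small $r$, we have $\tau\mu\ge\lambda'\psi^p$ in $B_r$, and hence
$$
v\ge(\alpha_r^p+\lambda')R_\kappa(\psi^p\chi_{B_r}).
$$
The first inequality in \eqref{low} gives $\alpha_r\ge c\,\alpha_r^p$.
Thus $\alpha_r$ is bounded, and it increases to a finite limit $\alpha$ as $r\downarrow0$.
The second inequality gives $\ell\alpha\ge\alpha_r^p+\lambda'$.
Letting $r\to0$ and using \eqref{a}, we obtain $\lambda'\le\ell\alpha-\alpha^p\le\lambda_*$, a contradiction.
$\Box$

\subsection{Completion of the proofs}
If $U$ satisfies \eqref{super} for $\mu$ and $0<\tau\le1$, then $\tau U$ satisfies \eqref{super} for $\tau\mu$.
In view of Lemma~\ref{L22}, to prove assertion~(1) of Theorems~\ref{T3} and \ref{T4} it therefore suffices to consider $\mu$ of norm $\varepsilon_*$,
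and to find $U$ satisfying \eqref{super} whose relevant norm is at most $C$.
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T3}.}
Let $|||\mu|||_{1,\gamma;\rho}=\varepsilon_*$ and $\rho\le1$.
Let $E\subset B(z,\rho)$ and $|E|=s=\omega r^N$. Then $\Phi(s^{-1})\ge NL(r)-\log\omega$.
By \eqref{const}, there are $r_1$ and $C$, depending only on $N$ and $\theta$, such that
$$
\int_E|\mu|\,dx\le\varepsilon_*\Phi(s^{-1})^{-\gamma}\le\lambda_*\frac{N\omega}\gamma L(r)^{-\gamma}\Big(1+\frac C{L(r)}\Big)
\quad\mbox{if}\quad r\le r_1.
$$
Apply Lemma~\ref{L61} with $C_0=(\gamma+1)C/\gamma$ and $\sigma=\min\{\sigma_0,r_1\}\rho$.
By \eqref{logint}, the right-hand side above equals $\int_{B_r}f\,dx$ for $r\le\sigma$.
Hence $|\mu|\chi_{B(z,\sigma)}\prec f$ for all $z$.
Proposition~\ref{P51} gives $U$ satisfying \eqref{super} with $T=c\rho^\theta$.

A ball of radius $\rho$ is covered by a bounded number of balls of radius $\sigma$.
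Hence, for $E$ as above and any $r\le\rho$,
$$
\int_EU\,dx\le C\int_{B_r}V\,dx\le Cr^\theta L(\min\{r,\sigma\})^{-\gamma}\le Cs^{1-\frac1p}\Phi(s^{-1})^{-\gamma}.
$$
Thus $(U\chi_{B(z,\rho)})^*(s)\le Cs^{-1/p}\Phi(s^{-1})^{-\gamma}$ for all $s>0$.
Since $p\gamma=N/\theta$, this means $\|U\|_{p,N/\theta;\rho}\le C$, and (1) follows.

For (2), take $\lambda$ with $\lambda_*<\lambda<\lambda_*\varepsilon/\varepsilon_*$, and set $\mu:=\lambda\psi^p\chi_{B_{r_0}}$.
For small $r_0$ we have $\mu\in{\mathcal D}$, and \eqref{logint} gives
$$
|||\mu|||_{1,\gamma;\infty}=\lambda\frac{N\omega}\gamma\sup_{0<r\le r_0}\Big(\frac{\Phi(\omega^{-1}r^{-N})}{L(r)}\Big)^\gamma
\longrightarrow\frac{\lambda\varepsilon_*}{\lambda_*}<\varepsilon\quad\mbox{as}\quad r_0\to0.
$$
Proposition~\ref{P61} completes the proof.
$\Box$
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T4}.}
Note that $(\psi^p)^*(s)=(\omega/s)^{1/r_*}$ and $\psi^*(s)=(\omega/s)^{1/(pr_*)}$.
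Let $\|\mu\|_{r_*,0;\rho}=\varepsilon_*$. Then $|\mu|\chi_{B(z,\rho)}\prec\lambda_*\psi^p$ for all $z$.

If $\rho<\infty$, then $|\mu|\chi_{B(z,\rho)}\prec f$, where $f$ is as in Lemma~\ref{L62} with $\sigma=\rho$.
Proposition~\ref{P51} gives $U$ satisfying \eqref{super} with $T=c\rho^\theta$, and $U\chi_{B(z,\rho)}\prec C\psi$.

If $\rho=\infty$, set $v_0:=0$ and $v_{n+1}:=R_0(v_n^p+|\mu|)$.
If $v_n\prec a\psi$, then $v_n^p+|\mu|\prec\ell a\psi^p$ by (R1), (R2), and \eqref{a}.
Hence $v_{n+1}\prec a\psi$ by (R3) and \eqref{riesz}.
The limit $U\prec a\psi$ of this non-decreasing sequence satisfies \eqref{super} with $T=\infty$.

In both cases $\|U\|_{pr_*,0;\rho}\le C$, since $pr_*>1$. This proves (1).
Assertion (2) follows from Proposition~\ref{P61} with $\mu=\varepsilon\omega^{-1/r_*}\mu_c$.
$\Box$
\vspace{5pt}

\noindent{\bf Proof of Corollary~\ref{C2}.}
The nonexistence statement is Proposition~\ref{P61}.
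Let $|\mu|\le\lambda_*\mu_c+C$, and take $r_0>0$ such that $\psi^p\chi_{B_{r_0}}\in{\mathcal D}$.
Then $|\mu|\le\lambda_*\psi^p\chi_{B_{r_0}}+C'$ for some $C'$, and so
$$
\int_E|\mu|\,dx\le\int_{B_r}(\lambda_*\psi^p+C')\,dx\quad\mbox{if}\quad|E|\le|B_r|,\ r\le r_0.
$$
Let $f$ be as in Lemma~\ref{L61} with $C_0=1$ if $p=p_*$, and as in Lemma~\ref{L62} if $p>p_*$.
For small $\sigma$, we have $\lambda_*\psi^p+C'\le f$ in $B_\sigma$.
Proposition~\ref{P51} and Lemma~\ref{L22} then give a solution.
$\Box$

\begin{remark}\label{R6}
{\rm
By Corollaries~\ref{C1} and \ref{C2}, $\cN_\infty(\lambda_*\mu_c)=1$, and $\lambda_*\mu_c$ admits a solution.
We construct $\mu\ge0$ with $\cN_\infty(\mu)=1$ which admits no nonnegative solution.
By \eqref{mass}, $\cN_\kappa(1)\le c_p^{-1}\kappa^{-p'}$, so $\cN_\infty$ vanishes on bounded functions.
Hence $\cN_\kappa(\lambda_*\mu_c\chi_{B_r})\ge1$ for all $\kappa,r>0$.
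By monotone convergence, we can choose $r_j\downarrow0$ successively so that
$$
\mu_j:=(1+2/j)\lambda_*\mu_c\chi_{B_{r_j}\setminus B_{r_{j+1}}}\quad\mbox{satisfies}\quad\cN_{j^2}(\mu_j)\ge1+1/j.
$$
Then $\mu:=\sum_j\mu_j$ has $\cN_\infty(\mu)=1$.
For every $T>0$, it violates Theorem~\ref{T2}~(2) with $\kappa=j^2$ when $j$ is large.
}
\end{remark}

\section{Proof of Theorem~\ref{T5}}
The norm $\|\cdot\|_{X_\kappa}$ is a supremum of weighted $L^p$-norms, and it is translation invariant.
Hence it satisfies Minkowski's integral inequality, and $S(t)$ and $\kappa R_\kappa$ do not increase it.
By \eqref{ul}, $\||f|^p\|_\ul<\infty$ whenever $\|f\|_{X_\kappa}<\infty$.
\vspace{5pt}

\noindent{\bf Proof of Theorem~\ref{T5}.}
We prove (1). By \eqref{dual}, the function
$$
u_0(t):=f-S(t)f+\kappa K_tf
$$
solves the linear problem with inhomogeneous term $(A+\kappa)f$.
For $t<T=1/\kappa$, we have $\|u_0(t)\|_{X_\kappa}\le3\varepsilon$.
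Set $g:=|f|^p$. Jensen's inequality gives $|u_0(t)|^p\le3^{p-1}(g+S(t)g+\kappa K_tg)$.
By \eqref{G} and the radial monotonicity of $G$, we have $G(x,t)\le2^{N/\theta}G(x,s)$ for $t\le s\le2t$.
Hence $tS(t)g\le2^{N/\theta}K_{2T}g$, and
$$
\int_0^tS(t-s)|u_0(s)|^p\,ds\le3^{p-1}\Big(K_tg+tS(t)g+\kappa\int_0^tsS(s)g\,ds\Big)\le CK_{2T}g\le CR_\kappa g.
$$
Thus there is $C_1=C_1(N,\theta,p)$ such that, for every $v=v(x)\ge0$,
\begin{equation}\label{last}
\int_0^tS(t-s)\big(|u_0(s)|+v\big)^p\,ds\le C_1R_\kappa(v^p+g),\qquad0<t<T.
\end{equation}
Choose $\varepsilon$ so that $C_1^{p'}\varepsilon^p\le1$.
Proposition~\ref{P31} gives $\tilde v\ge R_\kappa(\tilde v^p+C_1^{p'}g)$ with $\|\tilde v\|_{X_\kappa}\le C$.
Then $v:=C_1^{-\gamma}\tilde v$ satisfies $C_1R_\kappa(v^p+g)\le v$.
By \eqref{last}, Lemma~\ref{L22} applies with $U(t):=|u_0(t)|+v$, and (1) follows.

We prove (2). Let $\eta$ and $w$ be as in Section~4, and set
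$$
w_1:=\int_0^Tu\eta'\,dt,\qquad w_2:=\int_0^TF_p(u)\eta\,dt.
$$
Then $\|w\|_{X_\kappa}\le M$, $\|w_1\|_{X_\kappa}\le C\kappa M$, and $\cN_\kappa(w_2)\le M^p$.
These functions are uniformly locally integrable, and $(A+\kappa)R_\kappa$ is the identity on such functions.
Hence \eqref{avg} shows that
$$
\mu=(A+\kappa)f\quad\mbox{with}\quad f:=w-R_\kappa(\kappa w+w_1)-R_\kappa w_2.
$$
By \eqref{RX}, $\|f\|_{X_\kappa}\le C(M+M^p)$. The proof is complete.
$\Box$

\end{document}
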